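\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Ez}{\mathbf E_0}
\newcommand{\Pz}{\mathbf P_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\overline\nabla}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\up}{\mathrm{up}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

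\title[Graph-to-local limit on sparse graphs]{Graph-to-local limit on sparse graphs:\\ aggregation, diffusion, and homogenisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the local limit of upwind gradient flows on finite graphs that are too sparse to be pointwise consistent. For aggregation--diffusion equations, with linear or degenerate diffusion, we work on arbitrary localising graphs with a Rellich property. We prove that the flows converge if and only if the Dirichlet energies $\Gamma$-converge, and that the limit energy determines the tensor-mobility. This applies to Poisson point clouds at every mean degree above the percolation threshold, where the tensor is the homogenised conductivity. For kernels built from the graph resolvent, including kernels with a Newtonian singularity, we also obtain the pure nonlocal interaction equation. If the edge weights are everywhere positive, for instance Gaussian, no diffusion is needed, whatever the density of points. If they have finite range $\eps$, the limit holds exactly when the diffusion coefficient is much larger than $\eps^2$.
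\end{abstract}

\keywords{gradient flows on graphs, upwind, aggregation--diffusion, tensor-mobility, random geometric graphs, stochastic homogenisation}
\subjclass[2020]{35R02, 35B27, 35K65, 60K35, 65M08}

\maketitle
\tableofcontents

\section{Introduction}

We ask which partial differential equations are approximated by gradient flows on finite graphs whose vertices have only a few neighbours each. Such graphs are the affordable ones in computations and in data analysis. They are also too irregular for a Taylor expansion to reveal the limit.

We consider the dynamics introduced in \cite{EPSS}, complemented by diffusion. A graph is given by a measure $\mu$ on a finite set of vertices and by symmetric edge weights $\eta$. The unknown is a density $\rho_t$ with respect to $\mu$. It obeys a continuity equation, an upwind rule for the flux, and a constitutive law for the velocity:
\begin{subequations}\label{eq:intro}
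\begin{align}
&\partial_t\rho_t(x)+\sum_y j_t(x,y)\,\eta(x,y)\mu(y)=0,\\
&j_t(x,y)=\rho_t(x)\,v_t(x,y)_+-\rho_t(y)\,v_t(x,y)_-,\\
&v_t=-\bn\big(\nu U'(\rho_t)+K*\rho_t+P\big).
\end{align}
\end{subequations}
Here $\bn u(x,y)=u(y)-u(x)$, $K$ is an interaction kernel, $P$ a potential, and $\nu\ge0$. The internal energy is $U(r)=r\log r$ if $m=1$ and $U(r)=r^m/(m-1)$ if $m>1$. The expected limit, for vertices distributed according to $\widetilde\mu\dd x$, is
\begin{equation}\label{eq:ADE}\tag{$\mathsf{ADE}_\T$}
\widetilde\mu\,\partial_t\rho_t=\Div\Big(\widetilde\mu\,\T\big(\nu\nabla\rho_t^m+\rho_t\nabla(K*\rho_t+P)\big)\Big)
\end{equation}
with a tensor-mobility $\T$. For $\nu=0$ this is the nonlocal interaction equation.

Esposito, Heinze and Schlichting \cite{EHS} proved this limit for $\nu=0$ and $C^1$ kernels, on graphs with a continuum of vertices and weights $\eps^{-d-2}\vartheta(\frac{x+y}2,\frac{x-y}\eps)$. Their tensor is
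\begin{equation}\label{eq:EHS}
\T(x)=\frac{\widetilde\mu(x)}2\int w\otimes w\,\vartheta(x,w)\dd w .
\end{equation}
Finite graphs are reached there by a diagonal argument, with no control on the number of neighbours, and the approximation of diffusion equations is left open. The consistency of evolution equations on point clouds is also the second of the questions that open \cite{GT}.

We prove three results.
\begin{enumerate}
\item For $\nu>0$, the flows \eqref{eq:intro} converge to \eqref{eq:ADE} if and only if the Dirichlet energies of the graphs $\Gamma$-converge to $\int\nabla u\cdot\T\nabla u\,\widetilde\mu\dd x$ (Theorem~\ref{thm:diffusion}). No mesh structure, degree bound or pointwise consistency is required. Every $m\ge1$ and every Lipschitz kernel is allowed.
\item The criterion is met by Poisson point clouds at every fixed mean degree above the percolation threshold (Theorem~\ref{thm:poisson}). The tensor is then the homogenised conductivity, and \eqref{eq:EHS} no longer applies.
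\item On the same graphs we reach the equation without diffusion, for kernels built from the graph resolvent (Theorem~\ref{thm:inviscid}). For everywhere positive weights, $\nu=0$ is allowed on the graph. For weights of finite range $\eps$, the condition $\nu\gg\eps^2$ is necessary and sufficient.
\end{enumerate}

Let us describe the mechanism. The first step replaces the upwind flux by a central one. With $\phi=K*\rho+P$, the weak formulation then contains two terms: the Dirichlet form of $\rho^m$ against a test function $\psi$, and $\int\rho\,\Gamma(\phi,\psi)\dd\mu$, where $\Gamma$ is the carr\'e du champ of the graph. On a sparse graph $\Gamma(\phi,\psi)$ oscillates from vertex to vertex. Its weak limit is determined by the limit of the Dirichlet energies, through an exact algebraic identity. It remains to show that $\rho$ does not correlate with these oscillations. For $\nu>0$ this follows from compactness.

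For $\nu=0$ the restriction of a smooth kernel to the graph is the wrong discretisation. For example, if a vertex has a single neighbour and that neighbour lies uphill, mass placed there cannot leave. We therefore smooth the kernel with the resolvent of the graph Laplacian $L$. Then $L\phi$ is bounded, and the upwind rule propagates an $L^\infty$ bound for $\rho$ on any graph. The upwind rule also dissipates entropy, which forces $\rho$ to be nearly constant along every edge that carries current. If all pairs of vertices are joined by edges, however weak, this is enough to remove the correlation. Weights of finite range produce dead ends, which carry no current. Emptying them takes a time of order $\eps^2/\nu$, and this explains the threshold.

Our results have the following limits. The initial densities are bounded. Convergence is qualitative, and holds along subsequences unless the limit problem has a unique solution. For weights of finite range and $\nu\lesssim\eps^2$ we show that the limit is not \eqref{eq:ADE}, but we do not identify it. We expect a model with a mobile and an immobile phase, as for dead-end pores in porous media \cite{CS}.

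\subsection{Relation to the literature}

Upwind gradient flows of free energies on graphs go back to \cite{CHLZ}. Their Finslerian structure, and their stability under convergence of the vertex measure at fixed range, are developed in \cite{EPSS}. The closest work to ours is \cite{EHS}.

With diffusion, variational convergence is known for Fokker--Planck equations on finite volume meshes \cite{DL,FMP,CGT}, for random walks on tessellations \cite{HT}, and for the Scharfetter--Gummel discretisation of aggregation--diffusion equations \cite{HST}. Upwind schemes for degenerate aggregation--diffusion on grids are analysed in \cite{BCMS}. These works rely on uniform geometric bounds for the cells, which random geometric graphs of fixed mean degree do not satisfy. Formal limits of drift--diffusion dynamics on point clouds are derived in \cite{CGTS}, and a Keller--Segel model on dense graphs is studied in \cite{KZZC}.

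A parallel line of research concerns the transport metrics themselves. We refer to \cite{GT} for point clouds of diverging degree, to \cite{GKM} for meshes, and to \cite{GK} for stationary graphs with bounded degrees and bounded holes. We make no use of the limit metric. It is known that flows and metrics can have different limits, see \cite{FMP,GKM} and, in the continuum, \cite{GY}.

The linear theory behind Theorem~\ref{thm:poisson} is well developed. See \cite{GTS} for dense point clouds, \cite{BC,Fag} for homogenisation on point processes, and \cite{AV} for quantitative results on continuum percolation clusters. A nonlinear diffusion equation without drift is obtained from particles on percolation clusters in \cite{FagZR}. We include a proof of Theorem~\ref{thm:poisson}, by the classical corrector method \cite{Koz}, because we need the corrector expansion itself. The new statements are those about the nonlinear flows.

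Several ideas are borrowed. Lemma~\ref{lem:calculus} is a Dirichlet form version of the div--curl lemma \cite{Mur}, and the passage between semigroups and forms follows \cite{Mos,KS}. Estimate \eqref{eq:weakBV} is a weak BV estimate in the sense of \cite{EGH}. That homogenisation of a transport equation hinges on ergodicity of the microscopic flow is known from \cite{E,HX}. Kernels built from the graph resolvent are used in statistics \cite{SAY}.

\subsection{Structure of the manuscript}

Section~\ref{sec:prelim} contains the assumptions, the examples and the main results. In Section~\ref{sec:link} we reduce the nonlinear flow to expressions in the Dirichlet form. Section~\ref{sec:diffusion} proves the limit with diffusion and its converse. Section~\ref{sec:poisson} treats Poisson graphs and vanishing diffusion.

\subsection{Notation}
\begin{itemize}
\item $a_+=\max\{a,0\}$ and $a_-=(-a)_+$. The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$.
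\item $\sum_e$ runs over unordered pairs $e=\{x,y\}$ of distinct vertices.
\item On such a pair, $\bar u=\frac12(u(x)+u(y))$ and $u^\vee=\max\{u(x),u(y)\}$.
\item For a bilinear form $\Q$ we write $\Q(u)=\Q(u,u)$.
\item Smooth functions on $\overline\Omega$ are restrictions of functions in $C_c^\infty(\R^d)$.
\item Constants $C$ do not depend on $n$ and may change from line to line.
\end{itemize}

\section{Preliminaries on graphs, free energies, and main results}\label{sec:prelim}

\subsection{Graph}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. For each $n$, let $V_n\subset\overline\Omega$ be finite, let $\mu_n$ give positive mass to each point of $V_n$, and let $\eta_n\ge0$ be symmetric on $V_n\times V_n$. Put $w_n(x,y)=\eta_n(x,y)\mu_n(x)\mu_n(y)$ and
\begin{gather*}
L_nu(x)=\sum_y\bn u\,\eta_n(x,y)\mu_n(y),\qquad
\Gamma_n(u,v)(x)=\frac12\sum_y\bn u\,\bn v\,\eta_n(x,y)\mu_n(y),\\
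\Q_n(u,v)=\sum_ew_n\bn u\,\bn v=\int\Gamma_n(u,v)\dd\mu_n=-\int v\,L_nu\dd\mu_n .
\end{gather*}
The resolvent $R_n=(1-L_n)^{-1}$ is self-adjoint in $L^2(\mu_n)$ and preserves positivity and constants. Our first assumption is
\begin{equation}\label{G1}\tag{\textsf{G1}}
\mu_n\wto\mu=\widetilde\mu\dd x\ \text{ narrowly on }\overline\Omega,\qquad 0<\inf\widetilde\mu\le\sup\widetilde\mu<\infty .
\end{equation}

Let $u_n\colon V_n\to\R$ be \emph{uniformly bounded}; this is part of both notions of convergence that follow. We write $u_n\wto u$ if $u_n\mu_n\wto u\mu$ narrowly. We write $u_n\to u$ if for each $\delta>0$ there is $f\in C(\overline\Omega)$ with
\[
\limsup_n\int|u_n-f|\dd\mu_n+\int|u-f|\dd\mu\le\delta .
\]
This is the $TL^1$ convergence used in \cite{GTS}. Equivalently, $u_n\circ T_n\to u$ in $L^1(\mu)$, where the maps $T_n\colon\Omega\to V_n$ push $\mu$ to a multiple of $\mu_n$ and tend to the identity in $L^1(\mu)$. It is preserved by sums, products and continuous functions. If $u_n\to u$ and $v_n\wto v$, then $u_nv_n\wto uv$.

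Next, set $\gamma_n(x)=\sum_y|x-y|^2\eta_n(x,y)\mu_n(y)$. We assume that the graphs localise and have a Rellich property:
\begin{align}
&\sum_{|x-y|>\delta}w_n(x,y)\to0\ \text{ for all }\delta>0,\qquad\sup_n\int e^{\alpha\gamma_n}\dd\mu_n<\infty\ \text{ for some }\alpha>0;\label{G2}\tag{\textsf{G2}}\\
&\text{every sequence with }\sup_n\big(\|u_n\|_\infty+\Q_n(u_n)\big)<\infty\text{ is precompact for }\to.\label{G3}\tag{\textsf{G3}}
\end{align}

Let $\T\colon\Omega\to\R^{d\times d}$ be measurable, symmetric, bounded and uniformly elliptic. Put $\Q(u,v)=\int\nabla u\cdot\T\nabla v\dd\mu$ on $H^1(\Omega)$, and $\Q(u)=\infty$ if $u\notin H^1(\Omega)$. Let $L$ be the generator of $\Q$ in $L^2(\mu)$ and $R=(1-L)^{-1}$. The last condition is $\Gamma$-convergence:
\begin{equation}\label{G4}\tag{\textsf{G4}}
\begin{aligned}
&u_n\to u\text{ along a subsequence implies }\liminf\Q_n(u_n)\ge\Q(u)\text{ along it};\\
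&\text{each }u\in H^1\cap L^\infty\text{ is the limit of some }u_n\to u\text{ with }\Q_n(u_n)\to\Q(u).
\end{aligned}
\end{equation}
A sequence $u_n\to u$ is called \emph{admissible} if $\Q_n(u_n)$ is bounded, and a \emph{recovery sequence} if $\Q_n(u_n)\to\Q(u)<\infty$.

\subsection{Examples}\label{ssec:examples}

\emph{Dense samples.} Take $n$ independent points with a continuous positive density, and weights $\eps_n^{-d-2}\vartheta((x-y)/\eps_n)$ with $\vartheta$ radial, non-increasing, compactly supported, and positive and continuous at the origin. If $\eps_n\to0$ and $n\eps_n^d$ grows faster than a suitable power of $\log n$, then \eqref{G1}--\eqref{G4} hold with the tensor \eqref{eq:EHS}, by \cite{GTS} and concentration of the degrees.

\emph{Poisson graphs.} These are our main example. Let $d\ge2$ and let $\mathcal P$ be a Poisson process of intensity $\lambda$ in $\R^d$. Let $\vartheta\colon\R^d\to[0,\infty)$ be bounded, radial and non-increasing, with $\int|w|^2\vartheta(w)\dd w<\infty$. Its range is $r_\vartheta=\sup\{|w|:\vartheta(w)>0\}\in(0,\infty]$. We assume
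\[
\lambda\,r_\vartheta^d>\lambda_c,
\]
where $\lambda_c$ is the critical intensity for percolation with connection distance one \cite{MR}. If $r_\vartheta=\infty$, every $\lambda>0$ is allowed.

Join $x,y\in\mathcal P$ when $\vartheta(x-y)>0$. Let $\X$ be the unique infinite component, and let $\lambda_\infty>0$ be its intensity. For a sequence $\eps=\eps_n\to0$ put
\begin{equation}\label{eq:poissongraph}
V_n=\eps\X\cap\Omega,\qquad\mu_n=\eps^d\sum_{x\in V_n}\delta_x,\qquad\eta_n(x,y)=\frac1{\eps^{d+2}}\,\vartheta\Big(\frac{x-y}\eps\Big).
\end{equation}
The scaling is that of \cite{EHS}, but the number of points in a ball of radius $\eps$ now stays of order one. We write $\Pz$ and $\Ez$ for the Palm distribution, that is, the law of $\mathcal P\cup\{0\}$ given that $0$ lies in the infinite component.

\subsection{Free energy}

Fix $m\ge1$ and let $U$ be as in the introduction, so that $rU''(r)=(r^m)'$. We consider
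\[
\mathcal F_n(\rho)=\int\Big(\nu_nU(\rho)+\frac12\rho\,\mathsf K_n\rho+P_n\rho\Big)\dd\mu_n,\qquad\phi^n[\rho]=\mathsf K_n\rho+P_n .
\]
The self-adjoint operator $\mathsf K_n$ and the potential $P_n$ belong to one of two classes.
\begin{itemize}
\item[(\textsf L)] \emph{Lipschitz class.} $K$ is symmetric and Lipschitz on $\overline\Omega\times\overline\Omega$, and $P$ is Lipschitz. We set $\mathsf K_n\rho=\int K(\cdot,y)\rho(y)\dd\mu_n(y)$ and $P_n=P$. The limit potential is $\phi[\rho]=\int K(\cdot,y)\rho(y)\dd\mu(y)+P$.
\item[(\textsf S)] \emph{Spectral class.} Let $a\in\R$, let $k\in C(\overline\Omega\times\overline\Omega)$ be symmetric, and let $p\in C(\overline\Omega)$. Denote by $\mathsf k_n$ and $\mathsf k$ the integral operators with kernel $k$ with respect to $\mu_n$ and $\mu$. We set
\[
\mathsf K_n=aR_n+R_n\mathsf k_nR_n,\qquad P_n=R_np,\qquad\phi[\rho]=aR\rho+R\,\mathsf kR\rho+Rp .
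\]
\end{itemize}

\begin{remark}\label{rem:classS}
Suppose that $\widetilde\mu$ and $\T$ are smooth. Every symmetric $K\in C_c^\infty(\Omega\times\Omega)$ and every $P\in C_c^\infty(\Omega)$ arise as limits in class (\textsf S): take $a=0$, $k=(1-L_x)(1-L_y)K$ and $p=(1-L)P$. The term $aR$ is a screened Newtonian interaction. It is repulsive for $a>0$, and for $a<0$ and $\nu>0$ it gives the Keller--Segel model.
\end{remark}

\subsection{The equation on the graph}

Write $\phi_t=\phi^n[\rho_t]$ and $\xi_t=\nu_nU'(\rho_t)+\phi_t$. On an edge, let $\rho^\up$ be the value of $\rho$ at the endpoint where $\xi$ is larger. System \eqref{eq:intro} becomes
\begin{equation}\label{eq:flow}
\partial_t\rho_t(x)=\sum_y\rho_t^\up\,\bn\xi_t\,\eta_n(x,y)\mu_n(y),
\quad\text{that is,}\quad
\frac{\mathrm d}{\mathrm dt}\int\psi\rho_t\dd\mu_n=-\sum_ew_n\rho^\up_t\bn\xi_t\,\bn\psi
\end{equation}
for all $\psi\colon V_n\to\R$. For $\nu_n=0$ it is the equation of \cite{EPSS} with the kernel of $\mathsf K_n$. The initial data satisfy
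\begin{equation}\label{D}\tag{\textsf D}
0<\rho_0^n\le M_0,\qquad\rho_0^n\wto\rho_0 .
\end{equation}
The limit $\rho_0$ may vanish on open sets.

If $x$ is a maximum point of $\rho_t$, then $\rho^\up\bn\xi\le\rho(x)\bn\xi\le\rho(x)\bn\phi$ on every edge $(x,y)$. Both inequalities are reversed at a minimum point. Hence
\begin{equation}\label{eq:extremum}
\partial_t\rho_t(x)\le\rho_t(x)L_n\phi_t(x)\ \text{ at a maximum},\qquad
\partial_t\rho_t(x)\ge\rho_t(x)L_n\phi_t(x)\ \text{ at a minimum}.
\end{equation}
Mass is conserved, and the right-hand side of \eqref{eq:flow} is locally Lipschitz on positive densities. By \eqref{eq:extremum} there is therefore a unique global positive solution, which we denote by $\rho^n$.

In class (\textsf S) let $c_1=\|k\|_\infty\sup_n\int\rho_0^n\dd\mu_n+\|p\|_\infty$, and let $T_*$ be the lifetime of the solution of
\begin{equation}\label{eq:riccati}
\dot M=M(a_-M+2c_1),\qquad M(0)=M_0 .
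\end{equation}
Thus $T_*=\infty$ unless $a<0$. In class (\textsf L) put $T_*=\infty$. We fix $0<T<T_*$ throughout.

\subsection{The limiting local equation}

\begin{definition}\label{def:weak}
Let $\nu\ge0$. A \emph{weak solution} of \eqref{eq:ADE} with no-flux boundary condition is a bounded function $\rho\ge0$ with the following properties. The curve $t\mapsto\rho_t\mu$ is narrowly continuous, $\nu\rho^m\in L^2(0,T;H^1(\Omega))$, and
\[
\int\psi(\rho_t-\rho_0)\dd\mu=-\int_0^t\!\!\int\big(\nabla(\nu\rho_s^m)+\rho_s\nabla\phi[\rho_s]\big)\cdot\T\nabla\psi\dd\mu\dd s
\]
for all $t\in[0,T]$ and all smooth $\psi$ on $\overline\Omega$.
\end{definition}

\begin{definition}
The graph flows \emph{converge to \eqref{eq:ADE}} if every subsequence has a further subsequence along which $\rho^n_t\wto\rho_t$ for all $t\in[0,T]$, where $\rho$ is a weak solution with initial datum $\rho_0$.
\end{definition}

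If the weak solution is unique, the whole sequence converges. This is the case in class (\textsf L) for $m=1$ and $\nu>0$, by an $L^2$ estimate. It is also the case for $\nu=0$ and the smooth data of Remark~\ref{rem:classS}, by the method of characteristics.

\subsection{Main results}

The first theorem reduces the nonlinear limit to a linear one.

\begin{theorem}[Graph-to-local limit with diffusion]\label{thm:diffusion}
Assume \eqref{G1}--\eqref{G3}.
\begin{enumerate}
\item Suppose that \eqref{G4} holds. Let $m\ge1$ and $\nu_n\to\nu>0$, let the interaction be of class \textup{(\textsf L)} or \textup{(\textsf S)}, and assume \eqref{D}. Then the graph flows converge to \eqref{eq:ADE}. The subsequences can be chosen so that also $\rho^n_t\to\rho_t$ for a.e.\ $t$.
\item Conversely, consider only the case $m=1$, $\nu_n=1$, $K=P=0$. If $\rho^n_t\wto e^{tL}\rho_0$ for all $t>0$ and all data satisfying \eqref{D}, then \eqref{G4} holds.
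\end{enumerate}
\end{theorem}

\begin{theorem}[Poisson graphs]\label{thm:poisson}
Almost surely, the graphs \eqref{eq:poissongraph} satisfy \eqref{G1}--\eqref{G4} with $\widetilde\mu=\lambda_\infty$ and $\T=\sigma\Id$, where
\begin{equation}\label{eq:sigma}
\sigma=\inf_g\frac12\,\Ez\sum_{z\in\X}\vartheta(z)\big(z_1+g[z]-g[0]\big)^2 .
\end{equation}
The infimum runs over bounded measurable functions $g$ of the configuration, and $g[z]$ is the value of $g$ on the configuration seen from $z$. Moreover,
\[
0<\sigma<\frac1{2d}\,\Ez\sum_{z\in\X}\vartheta(z)|z|^2 .
\]
In particular, Theorem~\textup{\ref{thm:diffusion}(1)} applies at every supercritical intensity.
\end{theorem}

If $r_\vartheta=\infty$, the upper bound is the value given by \eqref{eq:EHS} with $\widetilde\mu=\lambda$. So the mobility is strictly smaller than on the continuum graph.

\begin{theorem}[Graph-to-local limit for the interaction equation]\label{thm:inviscid}
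Almost surely, the graphs \eqref{eq:poissongraph} have the following properties for all $m\ge1$ and all sequences $0\le\nu_n\to0$.
\begin{enumerate}
\item If $r_\vartheta=\infty$, then for every interaction of class \textup{(\textsf S)} and all data \eqref{D}, the graph flows converge to \eqref{eq:ADE} with $\nu=0$, that is, to
\begin{equation}\label{eq:NLIE}
\partial_t\rho_t=\sigma\Div\big(\rho_t\nabla\phi[\rho_t]\big).
\end{equation}
This includes the case $\nu_n=0$.
\item If $r_\vartheta<\infty$ and $\nu_n/\eps_n^2\to\infty$, the same conclusion holds.
\item If $r_\vartheta<\infty$ and $\liminf\nu_n/\eps_n^2<\infty$, the conclusion fails for some $p$ and some continuous positive $\rho_0$, with $a=0$ and $k=0$.
\end{enumerate}
\end{theorem}

\section{Linking graph flows and Dirichlet forms}\label{sec:link}

In this section we assume \eqref{G1}--\eqref{G4}. These conditions pass to subsequences, and so do the statements below.

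\subsection{Recovery sequences}

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item If $u_n\to u$ is admissible and $\psi_n\to\psi$ is a recovery sequence, then $\Q_n(u_n,\psi_n)\to\Q(u,\psi)$.
\item Linear combinations and products of recovery sequences are recovery sequences.
\item Let $f_n\to f$, $g_n\to g$ and $h_n\to h$ be admissible, and let at least two of them be recovery sequences. Then
\[
\int f_n\Gamma_n(g_n,h_n)\dd\mu_n\to\int f\,\nabla g\cdot\T\nabla h\dd\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lower bound in \eqref{G4}, applied to $\psi_n+su_n$, gives
\[
\liminf_n2s\,\Q_n(u_n,\psi_n)\ge2s\,\Q(u,\psi)-Cs^2 .
\]
Divide by $|s|$ and let $s\to0$ from both sides.

(2) The claim for linear combinations follows from (1). By polarisation it remains to treat squares. Let $|\psi_n|\le M$. On $[-M,M]$ put $F(s)=s^2/(2M)$, and choose $G$ with $G'=\sqrt{1-(F')^2}$. The planar curve $(F,G)$ has unit speed. Its chords are at most as long as its arcs, so
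\[
\Q_n(F(\psi_n))+\Q_n(G(\psi_n))\le\Q_n(\psi_n)\longrightarrow\Q(\psi)=\Q(F(\psi))+\Q(G(\psi)).
\]
Each term on the left satisfies the lower bound in \eqref{G4}. Hence each converges to its counterpart on the right.

(3) We have $\bn(fg)=\bar f\,\bn g+\bar g\,\bn f$ and $\int f\Gamma_n(g,h)\dd\mu_n=\sum_ew_n\bar f\,\bn g\,\bn h$. This gives the exact identity
\[
2\int f_n\Gamma_n(g_n,h_n)\dd\mu_n=\Q_n(f_ng_n,h_n)+\Q_n(f_nh_n,g_n)-\Q_n(f_n,g_nh_n).
\]
The same identity holds for $\Q$. Products of admissible sequences are admissible. By (2), each term on the right has a recovery sequence as one of its arguments, so (1) applies.
\end{proof}

\begin{lemma}[Test functions]\label{lem:test}
Every smooth $\psi$ has a recovery sequence such that
\[
\max_{V_n}|\psi_n-\psi|\to0\qquad\text{and}\qquad\sum_ew_n|\bn\psi_n|^4\to0 .
\]
\end{lemma}

\begin{proof}
Let $\tilde\psi_n$ be a recovery sequence. Choose $\delta_n\to0$ such that $S_n=\{|\tilde\psi_n-\psi|>\delta_n\}$ satisfies $\mu_n(S_n)\to0$. Let $\psi_n$ be the median of $\psi-\delta_n$, $\tilde\psi_n$ and $\psi+\delta_n$. Then $|\bn\psi_n|\le\max\{|\bn\tilde\psi_n|,|\bn\psi|\}$, and $\psi_n=\tilde\psi_n$ outside $S_n$. Therefore
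\[
\Q_n(\psi_n)\le\Q_n(\tilde\psi_n)+C\int_{S_n}\gamma_n\dd\mu_n .
\]
The last term vanishes in the limit by \eqref{G2}, so $\psi_n$ is a recovery sequence. Finally, for every $\delta>0$,
\[
\sum_ew_n|\bn\psi_n|^4\le(C\delta+2\delta_n)^2\Q_n(\psi_n)+C\sum_{|x-y|>\delta}w_n(x,y).\qedhere
\]
\end{proof}

\begin{lemma}[Resolvents]\label{lem:resolvent}
If $g_n\wto g$, then $R_ng_n$ is a recovery sequence for $Rg$.
\end{lemma}

\begin{proof}
The functions $u_n=R_ng_n$ are uniformly bounded, and so is $\Q_n(u_n)=\int u_n(g_n-u_n)\dd\mu_n$. By \eqref{G3}, $u_n\to u$ along a subsequence. Test the equation for $u_n$ with a recovery sequence of $\psi\in H^1\cap L^\infty$. Lemma~\ref{lem:calculus}(1) yields $\Q(u,\psi)=\int\psi(g-u)\dd\mu$. Hence $u=Rg$, the whole sequence converges, and $\Q_n(u_n)\to\int u(g-u)\dd\mu=\Q(u)$.
\end{proof}

\subsection{A priori estimates}

From now on $\nu_n$ is bounded, and in class (\textsf L) it is also bounded away from zero. We drop the index $n$ from $\rho,\phi,\xi$ within proofs. On edges we put
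\[
b=|\bn\xi|+|\bn\phi|,\qquad\hat\rho=\frac{\bn\rho^m}{\bn U'(\rho)},
\]
with $\hat\rho=\rho(x)$ if $\rho(x)=\rho(y)$. Since $(r^m)'=rU''(r)$, the number $\hat\rho$ lies between $\rho(x)$ and $\rho(y)$.

\begin{proposition}\label{prop:apriori}
Assume \eqref{D}. Then
\begin{gather}
\sup_{t\le T}\big(\|\rho^n_t\|_\infty+\|\phi^n_t\|_\infty+\Q_n(\phi^n_t)\big)\le C,\label{eq:Linfty}\\
\int_0^T\sum_ew_n\rho^\vee b^2\dd t\le C,\qquad\nu_n\int_0^T\Q_n\big((\rho^n_t)^m\big)\dd t\le C .\label{eq:diss}
\end{gather}
In class \textup{(\textsf S)} we also have
\begin{equation}\label{eq:weakBV}
\int_0^T\sum_ew_n\,b\,\big(\bn\sqrt\rho\big)^2\dd t\le C .
\end{equation}
\end{proposition}

\begin{proof}
Testing \eqref{eq:flow} with $\xi$ gives
\begin{equation}\label{eq:EDI}
\frac{\mathrm d}{\mathrm dt}\mathcal F_n(\rho_t)=-\mathcal D_t,\qquad\mathcal D=\sum_ew_n\rho^\up|\bn\xi|^2 .
\end{equation}

\emph{Step 1: uniform bound in class \textup{(\textsf L)}.} Since mass is conserved, $\phi_t$ is bounded and Lipschitz, uniformly in $n$ and $t$. Thus $\Q_n(\phi_t)\le C\int\gamma_n\dd\mu_n\le C$. By \eqref{eq:EDI}, both $\int_0^T\mathcal D\dd t$ and $\int U(\rho_t)\dd\mu_n$ are bounded. The inequality $\alpha\rho\gamma_n\le\rho\log\rho+e^{\alpha\gamma_n}$ and \eqref{G2} then give $\int\rho_t\gamma_n\dd\mu_n\le C$. Test \eqref{eq:flow} with $K(z,\cdot)$ to obtain
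\[
|\partial_t\phi_t(z)|\le C\,\mathcal D_t^{1/2}\Big(\sum_ew_n\rho^\up|x-y|^2\Big)^{1/2}\le C\,\mathcal D_t^{1/2}\Big(\int\rho_t\gamma_n\dd\mu_n\Big)^{1/2}\le C\,\mathcal D_t^{1/2}.
\]
At a maximum point of $\xi_t$, all terms in the first sum in \eqref{eq:flow} are non-positive. So $\partial_t\rho_t\le0$ there, and $\frac{\mathrm d}{\mathrm dt}\max\xi_t\le C\mathcal D_t^{1/2}$ for a.e.\ $t$. Hence $\nu_nU'(\rho_t)\le C$ on $[0,T]$, which proves \eqref{eq:Linfty}.

\emph{Step 2: uniform bound in class \textup{(\textsf S)}.} Here $\phi=R_n(a\rho+g)$, where $g=\mathsf k_nR_n\rho+p$ satisfies $|g|\le c_1$. Therefore
\[
L_n\phi=a(R_n\rho-\rho)+(R_ng-g).
\]
At a maximum point of $\rho$ this is at most $a_-\max\rho+2c_1$. By \eqref{eq:extremum}, $\max\rho_t$ stays below the solution of \eqref{eq:riccati}. Consequently $\phi$, $L_n\phi$ and $\Q_n(\phi)=-\int\phi L_n\phi\dd\mu_n$ are bounded. Then $\mathcal F_n(\rho_t)$ is bounded, and $\int_0^T\mathcal D\dd t\le C$ by \eqref{eq:EDI}.

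\emph{Step 3: dissipation.} Consider an edge with $\xi(x)\ge\xi(y)$. Either $\rho(x)=\rho^\vee$, or $\rho(x)<\rho(y)$. In the second case $0\le\xi(x)-\xi(y)\le\phi(x)-\phi(y)$. Hence
\[
\sum_ew_n\rho^\vee b^2\le C\big(\mathcal D+\Q_n(\phi)\big),
\]
which gives the first bound in \eqref{eq:diss}. Also $\nu_n|\bn\rho^m|=\hat\rho\,|\bn\xi-\bn\phi|\le\rho^\vee b$. This gives the second bound in class (\textsf L).

\emph{Step 4: entropy in class \textup{(\textsf S)}.} We use $s\log(s/s')\ge s-s'+(\sqrt s-\sqrt{s'})^2$, with $s$ the upwind value of $\rho$. It shows that
\[
\rho^\up\,\bn\xi\,\bn\log\rho\ge\bn\xi\,\bn\rho+|\bn\xi|\big(\bn\sqrt\rho\big)^2 .
\]
Testing \eqref{eq:flow} with $\log\rho$ therefore gives
\[
\frac{\mathrm d}{\mathrm dt}\int\rho\log\rho\dd\mu_n+\sum_ew_n|\bn\xi|\big(\bn\sqrt\rho\big)^2+\nu_n\Q_n\big(U'(\rho),\rho\big)\le\int\rho\,L_n\phi\dd\mu_n\le C .
\]
The entropy is bounded, so the second and third terms are bounded in $L^1(0,T)$. Since $\rho$ is bounded, $(\bn\rho^m)^2\le C\,\bn U'(\rho)\,\bn\rho$. This completes \eqref{eq:diss}. Finally, $b\le2|\bn\xi|+\nu_n|\bn U'(\rho)|$ and $(\bn\sqrt\rho)^2\le|\bn\rho|$ yield \eqref{eq:weakBV}.
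\end{proof}

\subsection{Compactness and removal of the upwind bias}

\begin{proposition}\label{prop:reduction}
Assume \eqref{D}. Every subsequence has a further subsequence along which the following hold.
\begin{enumerate}
\item $\rho^n_t\wto\rho_t$ for all $t\in[0,T]$, with $\rho$ bounded and narrowly continuous.
\item For all $t$, $\phi^n_t\to\phi[\rho_t]$ is admissible. In class \textup{(\textsf S)} it is a recovery sequence.
\item If $\psi$ is smooth and $\psi_n$ is as in Lemma~\textup{\ref{lem:test}}, then
\begin{equation}\label{eq:central}
\int\psi(\rho_t-\rho_0)\dd\mu=-\lim_n\int_0^tJ_n(s)\dd s,
\end{equation}
where
\[
J_n(s)=\nu_n\Q_n\big((\rho^n_s)^m,\psi_n\big)+\int\rho^n_s\,\Gamma_n(\phi^n_s,\psi_n)\dd\mu_n .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For smooth $\psi$, \eqref{eq:flow} gives $|\frac{\mathrm d}{\mathrm dt}\int\psi\rho\dd\mu_n|\le C(\sum_ew_n\rho^\vee b^2)^{1/2}\Q_n(\psi)^{1/2}$. By \eqref{eq:diss} and \eqref{G2}, the right-hand side is bounded in $L^2(0,T)$. So (1) follows from \eqref{eq:Linfty} and the Arzel\`a--Ascoli theorem.

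In class (\textsf L), $\phi^n_t$ converges uniformly and has bounded energy. In class (\textsf S), Lemma~\ref{lem:resolvent} gives $R_n\rho^n_t\to R\rho_t$. Then $\mathsf k_nR_n\rho^n_t$ converges uniformly, and a second application of the lemma proves (2).

For (3), write the flux as
\[
\rho^\up\bn\xi=\nu_n\bn\rho^m+\bar\rho\,\bn\phi+(\rho^\up-\hat\rho)\bn\xi+(\hat\rho-\bar\rho)\bn\phi .
\]
The first two terms produce $J_n$. The last two are together at most $|\bn\rho|\,b$ in absolute value. It therefore suffices to show that
\[
\mathcal R_n=\int_0^T\sum_ew_n|\bn\rho|\,b\,|\bn\psi_n|\dd t\to0 .
\]
Let $\omega_n=\sum_ew_n|\bn\psi_n|^4$, which tends to zero. In class (\textsf S) use $|\bn\rho|\le2\sqrt{\rho^\vee}\,|\bn\sqrt\rho|$ and H\"older's inequality:
\[
\mathcal R_n\le C\Big(\int_0^T\sum_ew_nb\big(\bn\sqrt\rho\big)^2\dd t\Big)^{1/2}\Big(\int_0^T\sum_ew_n\rho^\vee b^2\dd t\Big)^{1/4}\omega_n^{1/4}\le C\omega_n^{1/4}.
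\]
In class (\textsf L) use $|\bn\rho|^2\le\rho^\vee|\bn\rho|$, and $|\bn\rho|\le\delta+\delta^{1-m}|\bn\rho^m|$ for any $\delta>0$. With \eqref{eq:diss} this gives
\[
\mathcal R_n^2\le C\int_0^T\sum_ew_n|\bn\rho|\,|\bn\psi_n|^2\dd t\le C\delta+C\delta^{1-m}\omega_n^{1/2}.
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Graph-to-local limit with diffusion}\label{sec:diffusion}

\subsection{Convergence of the flows}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:diffusion}(1)}]
Take a subsequence as in Proposition~\ref{prop:reduction}, and put $E_n(t)=\Q_n((\rho^n_t)^m)$. By \eqref{eq:diss}, $E_n$ is bounded in $L^1(0,T)$.

\emph{Step 1: fixed time.} Fix $t$ and a further subsequence along which $E_n(t)$ is bounded. By \eqref{G3}, $(\rho^n_t)^m$ is precompact, and hence so is $\rho^n_t$. Its weak limit is $\rho_t$, so $\rho^n_t\to\rho_t$. By \eqref{G4} and Lemma~\ref{lem:calculus}(1),
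\[
\Q(\rho_t^m)\le\liminf_nE_n(t),\qquad\Q_n\big((\rho^n_t)^m,\psi_n\big)\to\Q(\rho_t^m,\psi).
\]
We claim that also
\begin{equation}\label{eq:drift}
\int\rho^n_t\,\Gamma_n(\phi^n_t,\psi_n)\dd\mu_n\to\int\rho_t\,\nabla\phi[\rho_t]\cdot\T\nabla\psi\dd\mu .
\end{equation}
Note that $\Gamma_n(\phi^n_t,\psi_n)$ is bounded in $L^1(\mu_n)$.

In class (\textsf S), both $\phi^n_t$ and $\psi_n$ are recovery sequences. For $\delta>0$, the function $(\rho^n_t-\delta)_+$ is a Lipschitz function of $(\rho^n_t)^m$, so it is admissible. Lemma~\ref{lem:calculus}(3) gives \eqref{eq:drift} with $(\rho-\delta)_+$ in place of $\rho$. This replacement changes both sides by at most $C\delta$, and the claim follows.

In class (\textsf L), let $f$ be smooth and let $f_n$ be given by Lemma~\ref{lem:test}. Apply Lemma~\ref{lem:calculus}(3) to $f_n$, $\phi^n_t$ and $\psi_n$. As $f_n\to f$ uniformly, we get \eqref{eq:drift} with $f$ in place of $\rho^n_t$ and $\rho_t$. Since $\phi^n_t$ is uniformly Lipschitz,
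\[
\int|\rho^n_t-f|\,|\Gamma_n(\phi^n_t,\psi_n)|\dd\mu_n\le C\,\|\rho^n_t-f\|_{L^4(\mu_n)}\|\gamma_n\|_{L^2(\mu_n)}^{1/2}\,\Q_n(\psi_n)^{1/2}.
\]
The upper limit of the right-hand side is at most $C\|\rho_t-f\|_{L^4(\mu)}$. Letting $f\to\rho_t$ in $L^4(\mu)$ proves the claim.

\emph{Step 2: integration in time.} Step 1 and Fatou's lemma give $\rho^m\in L^2(0,T;H^1)$. Hence
\[
J(t)=\int\big(\nu\nabla\rho_t^m+\rho_t\nabla\phi[\rho_t]\big)\cdot\T\nabla\psi\dd\mu
\]
belongs to $L^2(0,T)$. Fix $A>0$. By Step 1, $(J_n-J)1_{\{E_n\le A\}}\to0$ almost everywhere. Since $|J_n|\le C(1+E_n^{1/2})$, this convergence is dominated. The set $\{E_n>A\}$ has measure at most $C/A$, and $J_n-J$ is bounded in $L^2(0,T)$. Therefore
\[
\limsup_n\int_0^T|J_n-J|\dd t\le CA^{-1/2}.
\]
Letting $A\to\infty$ and using \eqref{eq:central}, we find that $\rho$ is a weak solution.

The same splitting shows that $t\mapsto\|\rho^n_t\circ T_n-\rho_t\|_{L^1(\mu)}$ tends to zero in $L^1(0,T)$. Along a further subsequence it does so for a.e.\ $t$.
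\end{proof}

\subsection{Necessity of the criterion}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:diffusion}(2)}]
Let $u_n\to u$. By scaling we may assume $|u_n|\le1$. A sequence given only along a subsequence can be completed to a full one.

Let $0<\delta\le\frac12$ and $\rho^n_0=1+\delta u_n$. By \eqref{eq:extremum}, $|\rho^n_t-1|\le\delta$. The flux equals $(\rho^\vee/\hat\rho)\bn\rho$, and $1\le\rho^\vee/\hat\rho\le1+4\delta$. Put $v_t=(\rho^n_t-1)/\delta$ and $h_t=e^{tL_n}u_n$. With norms in $L^2(\mu_n)$, we obtain $\frac12\frac{\mathrm d}{\mathrm dt}\|v\|^2\le-\Q_n(v)$ and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v-h\|^2\le-\Q_n(v-h)+4\delta\,\Q_n(v)^{1/2}\Q_n(v-h)^{1/2}\le4\delta^2\Q_n(v).
\]
Hence $\|v_t-h_t\|\le2\delta\|u_n\|$. By assumption $v_t\wto e^{tL}u$. As $\delta$ is arbitrary, $e^{tL_n}u_n\wto e^{tL}u$ for all $t$.

Taking Laplace transforms, we get for every $s>0$
\[
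u_n^s:=(1-sL_n)^{-1}u_n\wto u^s:=(1-sL)^{-1}u .
\]
The energies $\Q_n(u_n^s)=s^{-1}\int u_n^s(u_n-u_n^s)\dd\mu_n$ are bounded. So \eqref{G3} gives $u_n^s\to u^s$, and then $\Q_n(u_n^s)\to\Q(u^s)$. By the spectral theorem, $\Q_n(u_n^s)\le\Q_n(u_n)$. It also gives $u^s\to u$ in $L^2(\mu)$ and $\Q(u^s)\uparrow\Q(u)$ as $s\downarrow0$. This proves the lower bound in \eqref{G4}.

Every $u\in H^1\cap L^\infty$ is the limit of some $u_n\to u$. If $s_n\downarrow0$ slowly enough, then $u_n^{s_n}$ is a recovery sequence for $u$.
\end{proof}

\section{Graph-to-local limit on Poisson graphs}\label{sec:poisson}

We now consider the graphs \eqref{eq:poissongraph}. On an edge $(x,y)$ of $V_n$ we write $z=(y-x)/\eps$ and $\vartheta=\vartheta(z)$, so that $w_n=\eps^{d-2}\vartheta$. For a function $h$ of the configuration and $x\in V_n$, we denote by $h[x]$ its value on the unscaled configuration seen from $x/\eps$.

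We use the ergodic theorem for point processes \cite[Chapters 12 and 13]{DVJ}. If $h\in L^1(\Pz)$, then almost surely
\begin{equation}\label{eq:ergodic}
h[\cdot]\,\mu_n\wto(\Ez h)\,\mu\quad\text{narrowly on }\overline\Omega,\qquad\mu=\lambda_\infty\dd x .
\end{equation}
Applied to $|h|1_{\{|h|>j\}}$, it shows that $h[\cdot]$ is equi-integrable with respect to $\mu_n$. Hence $\int u_nh[\cdot]\dd\mu_n\to\Ez h\int u\dd\mu$ whenever $u_n\to u$. All cut-off parameters below can be taken to be integers. So only countably many $h$ occur, and we fix a configuration for which \eqref{eq:ergodic} holds for all of them.

In a sum over edges with integrable Palm density, the edges that leave $\Omega$ are negligible. Indeed, those with $|z|\le s$ start in a boundary layer of vanishing volume, and those with $|z|>s$ contribute little for large $s$. We use this without further comment.

Condition \eqref{G1} is \eqref{eq:ergodic} with $h=1$. The function $|w|^2\vartheta(w)$ is bounded and integrable, so $\gamma=\sum_z\vartheta(z)|z|^2$ satisfies $\Ez e^\gamma<\infty$ by the Laplace formula for Poisson processes. Also $\Ez\sum_z\vartheta(z)<\infty$. We have $\gamma_n\le\gamma[\cdot]$, and for every $s$ and all large $n$,
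\[
\sum_{|x-y|>\delta}w_n(x,y)\le\delta^{-2}\int\Big(\sum_{|z|>s}\vartheta(z)|z|^2\Big)[x]\dd\mu_n(x).
\]
Thus \eqref{G2} holds.

\subsection{Oscillations and compactness}

For $v\colon V_n\to\R$, let $\osc_rv(x)$ be the oscillation of $v$ on $V_n\cap B_{r\eps}(x)$. We say that $h_n\to0$ \emph{in measure} if $\mu_n(|h_n|>\delta)\to0$ for all $\delta>0$.

\begin{lemma}\label{lem:osc}
Let $r>0$ and $u_n,v_n\colon V_n\to\R$.
\begin{enumerate}
\item If $\eps^2\Q_n(v_n)\to0$, then $\osc_rv_n\to0$ in measure.
\item If $r_\vartheta=\infty$ and $\eps\sum_ew_n|\bn u_n|(\bn v_n)^2\to0$, then $\eps^{-1}(\osc_ru_n)(\osc_rv_n)^2\to0$ in measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\ge r$. Call $x\in V_n$ \emph{good} if it has the following three properties:
\begin{itemize}
\item $B_{A\eps}(x)\subset\Omega$;
\item $B_{2A\eps}(x)$ contains at most $A^{d+1}$ points of $\eps\X$;
\item any two vertices in $B_{r\eps}(x)$ are joined inside $B_{A\eps}(x)$ by a path along which $\vartheta\ge1/A$.
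\end{itemize}
Since $\X$ is connected, \eqref{eq:ergodic} shows that the upper limit of the mass of the remaining vertices tends to zero as $A\to\infty$. Each edge lies in at most $A^{d+1}$ balls $B_{A\eps}(x)$ with good centre.

(1) At a good vertex, the Cauchy--Schwarz inequality along a path gives
\[
(\osc_rv_n(x))^2\le A^{d+2}\sum_{e\subset B_{A\eps}(x)}\vartheta\,(\bn v_n)^2 .
\]
The integral of the left-hand side over the good vertices is therefore at most $A^{2d+3}\eps^2\Q_n(v_n)$.

(2) Any two functions $u,v$ on a finite set $Z$ satisfy
\begin{equation}\label{eq:threepoint}
(\osc_Zu)(\osc_Zv)^2\le16\sum_{e\subset Z}|\bn u|\,(\bn v)^2 .
\end{equation}
To see this, let $y,y'$ realise $\osc_Zv$, and put $\Delta=\osc_Zu$. If $|u(y)-u(y')|\ge\Delta/4$, the edge $\{y,y'\}$ suffices. Otherwise choose $y''$ with $|u(y'')-u(y)|\ge\Delta/2$. Then $|\bn u|\ge\Delta/4$ on both $\{y,y''\}$ and $\{y',y''\}$, and $|\bn v|\ge\frac12\osc_Zv$ on one of them. This proves \eqref{eq:threepoint}.

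Apply it to $Z=V_n\cap B_{r\eps}(x)$. As $r_\vartheta=\infty$, on the edges of $Z$ the weight $\vartheta$ is bounded below by a positive constant depending only on $r$. Summing over the good vertices as in (1) concludes the proof.
\end{proof}

Choose $r_1<r_\vartheta$ with $\lambda r_1^d>\lambda_c$. Let $\mathcal C\subset\X$ be the infinite cluster for connection distance $r_1$, so that $\vartheta$ is bounded below on its edges. Let $q(i)$ be the point of $\mathcal C$ nearest to $i\in\Z^d$. We need one result from percolation theory, proved in \cite[Section 2]{CLHJV} on the basis of \cite{YCG}. There are $c,C>0$ such that, for neighbours $i,i'\in\Z^d$ and all $t>0$,
\begin{equation}\label{eq:perc}
\mathbf P\big(|q(i)-i|>t\big)+\mathbf P\big(D_{\mathcal C}(q(i),q(i'))>t\big)\le Ce^{-ct},
\end{equation}
where $D_{\mathcal C}$ is the graph distance in $\mathcal C$.

\begin{proposition}\label{prop:rellich}
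Almost surely, \eqref{G3} holds.
\end{proposition}

\begin{proof}
For each bond $\beta=\{i,i'\}$ of $\Z^d$, choose a shortest path $\pi_\beta$ in $\mathcal C$ from $q(i)$ to $q(i')$, in a translation covariant way. Let $\ell_\beta$ be its number of edges plus the diameter of $\pi_\beta\cup\beta$. By \eqref{eq:perc}, $\ell_\beta$ has exponential tails.

Two paths $\pi_\beta$ and $\pi_{\beta'}$ can share an edge only if $\operatorname{dist}(\beta,\beta')\le\ell_\beta+\ell_{\beta'}$. Hence $Y_\beta=\sum_{\beta'}|\pi_\beta\cap\pi_{\beta'}|$, which counts shared edges, is integrable. By the ergodic theorem and the Borel--Cantelli lemma, almost surely
\[
\sum_{\beta\subset\Omega/\eps}Y_\beta=O(\eps^{-d}),\qquad\max_{\beta\subset\Omega/\eps}\ell_\beta=O(\log(1/\eps)).
\]

Let $\|u_n\|_\infty+\Q_n(u_n)\le C$ and $\Omega'\Subset\Omega$. On the cell $\eps(i+[0,1)^d)$ set $\hat u_n=u_n(\eps q(i))$. For large $n$ this is well defined on $\Omega'$, and the paths associated with the bonds between cells meeting $\Omega'$ stay in $\Omega/\eps$. Let $N_e$ be the number of these paths that use the edge $e$. Then $\sum_eN_e^2\le\sum_{\beta\subset\Omega/\eps}Y_\beta$, and the total variation of $\hat u_n$ in $\Omega'$ is at most
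\[
\eps^{d-1}\sum_eN_e|\bn u_n|\le C\Big(\eps^d\sum_eN_e^2\Big)^{1/2}\Q_n(u_n)^{1/2}\le C .
\]
So along a subsequence $\hat u_n\to u$ in $L^1_{\mathrm{loc}}(\Omega)$, with $u$ bounded.

If $\eps\mathcal C$ meets $B_{r\eps}(x)$, then $|u_n(x)-\hat u_n(x)|\le\osc_{r+3\sqrt d}u_n(x)$. For large $r$ this condition fails only on a set of small mass. By Lemma~\ref{lem:osc}(1), $u_n-\hat u_n\to0$ in measure on $\Omega'$.

Finally, the cells containing more than $A$ vertices have small mass for large $A$. On the other cells in $\Omega'$, the $\mu_n$-integral of $|\hat u_n-f|$ is at most $A\int_{\Omega'}|\hat u_n-f|\dd x+o(1)$ for continuous $f$. Choose first $\Omega'$ and $A$, and then $f$ close to $u$ in $L^1$ with $|f|\le C$. This shows that $u_n\to u$.
\end{proof}

\subsection{Limiting tensor}

Consider the Hilbert space of fields $F(z)$, $z\in\X$, depending on the configuration, with norm $\|F\|^2=\frac12\Ez\sum_z\vartheta(z)F(z)^2$. It contains the gradients $Dg(z)=g[z]-g[0]$ of bounded functions $g$. Let $\zeta_i$ be the projection of $z\mapsto z_i$ onto the orthogonal complement of the gradients. Thus $\zeta=\lim_j(z+Dg^j)$ for suitable bounded $\R^d$-valued functions $g^j$.

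We write $\zeta(x,y)$ for this field seen from $x$ and evaluated at $z=(y-x)/\eps$. The Palm distribution is invariant under exchanging the two ends of an edge. Hence $\zeta$ is antisymmetric, and its orthogonality to all gradients means that
\begin{equation}\label{eq:divfree}
\sum_z\vartheta(z)\zeta(z)=0\qquad\Pz\text{-a.s.}
\end{equation}
Put $\mathbb A=\frac12\sum_z\vartheta(z)\,\zeta(z)\otimes\zeta(z)$. By orthogonality and rotation invariance,
\begin{equation}\label{eq:meanA}
\Ez\mathbb A=\frac12\,\Ez\sum_z\vartheta(z)\,z\otimes\zeta(z)=\sigma\Id
\end{equation}
with $\sigma$ as in \eqref{eq:sigma}. For fields on ordered pairs of vertices, let
\[
\|F\|_n^2=\frac{\eps^d}2\sum_{x,y\in V_n}\vartheta\,F(x,y)^2,\qquad\text{so that}\quad\Q_n(u)=\|\bn u/\eps\|_n^2 .
\]

\begin{proof}[Proof of Theorem~\textup{\ref{thm:poisson}}]
It remains to prove \eqref{G4} and the bounds on $\sigma$.

\emph{Step 1: upper bound.} For smooth $f$ let $f_n^j(x)=f(x)+\eps\,g^j[x]\cdot\nabla f(x)$. For fixed $j$,
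\[
\eps^{-1}\bn f_n^j(x,y)=\nabla f(x)\cdot\big(z+g^j[y]-g^j[x]\big)+O\big((1+|z|)\min\{1,\eps|z|\}\big).
\]
By \eqref{eq:ergodic}, $\limsup_n\|\bn f_n^j/\eps-\nabla f\cdot\zeta\|_n\le C\|z+Dg^j-\zeta\|$. Here and below $\nabla f$ is evaluated at the first vertex. Letting $j=j(n)\to\infty$ slowly, we obtain $f_n\to f$, uniformly, with
\begin{equation}\label{eq:expansion0}
\|\bn f_n/\eps-\nabla f\cdot\zeta\|_n\to0 .
\end{equation}
By \eqref{eq:ergodic} and \eqref{eq:meanA}, $\Q_n(f_n)\to\sigma\int|\nabla f|^2\dd\mu$. A function in $H^1\cap L^\infty$ is an $H^1$ limit of uniformly bounded smooth functions. A diagonal argument extends the convergence of the energies to such functions.

\emph{Step 2: bounds on $\sigma$.} Suppose that $\sigma=0$. Apply Step 1 to $f=\sin(jx_1)$ and let $j\to\infty$ slowly. This gives a bounded sequence with vanishing energy such that $u_n\wto0$ and $\int u_n^2\dd\mu_n\to\frac12\mu(\Omega)$. That contradicts Proposition~\ref{prop:rellich}.

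The upper bound for $\sigma$ is the value of \eqref{eq:sigma} at $g=0$. Equality would force $\zeta=z$, and then $\sum_z\vartheta(z)z=0$ almost surely by \eqref{eq:divfree}. If $r_\vartheta=\infty$, this sum has positive variance. If $r_\vartheta<\infty$, it is non-zero when the origin has exactly one neighbour, which has positive probability by Lemma~\ref{lem:leaves} below.

\emph{Step 3: lower bound.} Let $u_n\to u$ and $\Psi\in C_c^\infty(\Omega;\R^d)$, and put
\[
I_n=\frac{\eps^d}2\sum_{x,y\in V_n}\vartheta\,\frac{\bn u_n}\eps\,\bar\Psi\cdot\zeta(x,y).
\]
Extend $u_n$ by zero, and extend the sum to all pairs in $\eps\X$. The added terms have one end in the support of $\Psi$ and the other outside $\Omega$, so $1/\eps\le C|z|$ for them. Since $\Ez\sum_z\vartheta|z||\zeta|<\infty$, their total is $o(1)$. Summation by parts and \eqref{eq:divfree} now give
\[
I_n=-\int u_n(x)\,\frac12\sum_y\vartheta\,\frac{\Psi(y)-\Psi(x)}\eps\cdot\zeta(x,y)\dd\mu_n(x)+o(1).
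\]
The difference quotient equals $D\Psi(x)z+O(|z|\min\{1,\eps|z|\})$. By \eqref{eq:ergodic} and \eqref{eq:meanA}, $I_n\to-\sigma\int u\Div\Psi\dd\mu$. On the other hand,
\[
|I_n|\le\Q_n(u_n)^{1/2}\|\bar\Psi\cdot\zeta\|_n,\qquad\|\bar\Psi\cdot\zeta\|_n^2\to\sigma\int|\Psi|^2\dd\mu .
\]
As $\sigma>0$, taking the supremum over $\Psi$ shows that $\liminf\Q_n(u_n)\ge\Q(u)$.
\end{proof}

By Lemma~\ref{lem:calculus}(2) and \eqref{eq:expansion0}, every recovery sequence $u_n\to u$ satisfies
\begin{equation}\label{eq:expansion}
\limsup_n\|\bn u_n/\eps-\nabla f\cdot\zeta\|_n\le\Q(u-f)^{1/2}\qquad\text{for all smooth }f .
\end{equation}

\subsection{Local equilibrium}

Without diffusion we only know that the densities converge weakly. The next statement shows that they nevertheless decouple from the oscillations of the carr\'e du champ.

\begin{proposition}\label{prop:equilibrium}
Let $0\le\rho_n\wto\rho$. Let $\phi_n\to\phi$ and $\psi_n\to\psi$ be recovery sequences, with $\psi$ smooth. Assume one of the following:
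\begin{itemize}
\item[(a)] $\eps^2\Q_n(\rho_n^m)\to0$;
\item[(b)] $r_\vartheta=\infty$ and $\eps\sum_ew_n|\bn\phi_n|(\bn\sqrt{\rho_n})^2\to0$.
\end{itemize}
Then
\[
\int\rho_n\Gamma_n(\phi_n,\psi_n)\dd\mu_n\to\sigma\int\rho\,\nabla\phi\cdot\nabla\psi\dd\mu .
\]
\end{proposition}

\begin{proof}
Write $g_n=\Gamma_n(\phi_n,\psi_n)$.

\emph{Step 1: approximation.} Let $\delta>0$ and choose a smooth $f$ with $\Q(\phi-f)\le\delta^2$. By \eqref{eq:expansion} and the Cauchy--Schwarz inequality, the $L^1(\mu_n)$ distance from $g_n$ to $\nabla f\cdot\mathbb A[\cdot]\nabla\psi$ is at most $C\delta+o(1)$. Let $\mathbb B=\mathbb A1_{\{|\mathbb A|\le j\}}$, with $j$ so large that $\|\nabla f\|_\infty\Ez|\mathbb A-\mathbb B|\le\delta$. Then the bounded functions $G_n=\nabla f\cdot\mathbb B[\cdot]\nabla\psi$ satisfy
\begin{equation}\label{eq:Gn}
\limsup_n\int|g_n-G_n|\dd\mu_n\le C\delta ,
\end{equation}
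where $C$ does not depend on $\delta$. In particular, $g_n$ is equi-integrable.

\emph{Step 2: the density is locally constant where $g_n$ matters.} We claim that for every $r$,
\begin{equation}\label{eq:decouple}
\int|g_n|\osc_r\rho_n\dd\mu_n\to0 .
\end{equation}
In case (a), Lemma~\ref{lem:osc}(1) shows that $\osc_r\rho_n^m$, and hence $\osc_r\rho_n$, tends to zero in measure. The claim follows from equi-integrability.

In case (b), let $s>r$ and split $g_n=g_n'+g_n''$ according to whether $|z|<s$ or not. By \eqref{eq:expansion} for $\psi_n$,
\[
\limsup_n\int|g_n''|\dd\mu_n\le C\Big(\Ez\sum_{|z|\ge s}\vartheta|\zeta|^2\Big)^{1/2},
\]
which vanishes as $s\to\infty$. Moreover,
\[
|g_n'(x)|\le\frac{\osc_s\phi_n(x)}\eps\sum_y\vartheta\,\frac{|\bn\psi_n|}\eps ,
\]
and the last sum is bounded in $L^1(\mu_n)$. By Lemma~\ref{lem:osc}(2), $|g_n'|(\osc_s\sqrt{\rho_n})^2\to0$ in measure. As $s$ is arbitrary, $|g_n|(\osc_r\sqrt{\rho_n})^2\to0$ in measure, and then in $L^1(\mu_n)$ by equi-integrability. Since $\osc_r\rho_n\le C\osc_r\sqrt{\rho_n}$, the Cauchy--Schwarz inequality gives \eqref{eq:decouple}.

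\emph{Step 3: averaging.} Define the local averages
\[
N_r=\frac{\#(\X\cap B_r)}{\lambda_\infty|B_r|},\qquad\mathbb B_r=\frac1{\lambda_\infty|B_r|}\sum_{z\in\X\cap B_r}\mathbb B[z].
\]
By the ergodic theorem, $N_r\to1$ and $\mathbb B_r\to\Ez\mathbb B$ almost surely under $\Pz$ as $r\to\infty$. The convergence also holds in $L^1(\Pz)$, because $N_r$ is bounded in $L^2(\Pz)$.

In $\int\rho_n\nabla f\cdot\mathbb B_r[\cdot]\nabla\psi\dd\mu_n$ exchange the two summations, and use the continuity of $\nabla f$ and $\nabla\psi$. For fixed $r$ this gives
\[
\Big|\int\rho_n\nabla f\cdot\mathbb B_r[\cdot]\nabla\psi\dd\mu_n-\int\rho_nN_r[\cdot]G_n\dd\mu_n\Big|\le\int N_r[\cdot]\,|G_n|\osc_r\rho_n\dd\mu_n+o(1).
\]
Now replace $N_r$ by $1$ and $\mathbb B_r$ by $\Ez\mathbb B$. By \eqref{eq:ergodic}, \eqref{eq:Gn} and \eqref{eq:decouple},
\[
\limsup_n\Big|\int\rho_n\big(g_n-\nabla f\cdot(\Ez\mathbb B)\nabla\psi\big)\dd\mu_n\Big|\le C\delta+C_{f,j}\,\Ez\big(|N_r-1|+|\mathbb B_r-\Ez\mathbb B|\big).
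\]
Let $r\to\infty$. The function $\nabla f\cdot(\Ez\mathbb B)\nabla\psi$ is continuous, so its integral against $\rho_n\mu_n$ converges. It lies within $C\delta$ of $\sigma\nabla\phi\cdot\nabla\psi$ in $L^1(\mu)$. Letting $\delta\to0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:inviscid}(1)} and \textup{(2)}]
By Theorem~\ref{thm:poisson}, the results of Section~\ref{sec:link} apply. Take a subsequence as in Proposition~\ref{prop:reduction}. By \eqref{eq:diss}, the diffusive part of $J_n$ is $O(\sqrt{\nu_n})$ in $L^1(0,T)$.

If $r_\vartheta=\infty$, then \eqref{eq:weakBV} gives
\[
\int_0^T\eps\sum_ew_n|\bn\phi^n_t|\big(\bn\sqrt{\rho^n_t}\big)^2\dd t\le C\eps\to0 .
\]
If $\nu_n/\eps^2\to\infty$, then \eqref{eq:diss} gives
\[
\int_0^T\eps^2\Q_n\big((\rho^n_t)^m\big)\dd t\le C\eps^2/\nu_n\to0 .
\]
In either case, along a further subsequence, one of the hypotheses of Proposition~\ref{prop:equilibrium} holds for a.e.\ $t$. So the drift part of $J_n(t)$ converges to $\sigma\int\rho_t\nabla\phi[\rho_t]\cdot\nabla\psi\dd\mu$ for a.e.\ $t$. It is bounded by \eqref{eq:Linfty}. Dominated convergence in \eqref{eq:central} shows that $\rho$ is a weak solution of \eqref{eq:NLIE}.
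\end{proof}

\subsection{Sharpness of the threshold}

A \emph{leaf} is a vertex with exactly one neighbour.

\begin{lemma}\label{lem:leaves}
If $r_\vartheta<\infty$, then $p_\ell=\Pz(0\text{ is a leaf})>0$.
\end{lemma}

\begin{proof}
With positive probability $\X$ meets $B_{3r_\vartheta}$. In that case the points outside $B_{3r_\vartheta}$ contain an infinite cluster that meets $B_{4r_\vartheta}$. Condition on such an exterior configuration. With positive probability, the independent points inside $B_{3r_\vartheta}$ form a connected set that is attached to this cluster and has exactly one point in $B_{r_\vartheta}$. A point added at the origin is then a leaf of the infinite component.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:inviscid}(3)}]
Pass to a subsequence with $\nu_n\le\kappa\eps^2$. Choose a non-zero $\phi\in C_c^\infty(\Omega)$ and put $p=(1-\sigma\Delta)\phi$, so that $Rp=\phi$. With $a=0$ and $k=0$, the discrete potential is $\phi^n=R_np$. Both $|L_n\phi^n|$ and $|\sigma\Delta\phi|$ are at most $c=2\|p\|_\infty$.

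There are a time $t\in(0,T]$ and a ball $B\Subset\Omega$ that is disjoint from its image under the time-$t$ flow of $-\sigma\nabla\phi$. Let $0\le\chi\le1$ be continuous, supported in $B$, and equal to $1$ on a smaller ball $B'$. For $\delta\in(0,1]$ take $\rho_0=\delta+\chi$, and let $\rho^n_0$ be its restriction to $V_n$. The unique weak solution $\rho^*$ of \eqref{eq:NLIE} is given by characteristics, and it satisfies
\begin{equation}\label{eq:small}
\rho^*_t\le\delta e^{ct}\qquad\text{on }B .
\end{equation}

On the graph, \eqref{eq:extremum} gives $\delta e^{-cs}\le\rho^n_s\le M:=2e^{cT}$ for $s\le T$. Let $x\in B'$ be a leaf with neighbour $y$. Then $\eps^{-2}\vartheta\,\bn\phi^n(x,y)=L_n\phi^n(x)$, and \eqref{eq:flow} yields
\[
\frac{\mathrm d}{\mathrm ds}\log\rho^n_s(x)\ge-c-\kappa\|\vartheta\|_\infty\big(U'(\rho^n_s(x))-U'(\rho^n_s(y))\big)_+ .
\]
We have $U''(r)\le mM^{m-1}/r$ for $r\le M$. So the non-negative quantity $Z_s=\log(\rho^n_s(x)e^{cs}/\delta)$ satisfies $\dot Z\ge-\kappa'Z$, where $\kappa'=\kappa\|\vartheta\|_\infty mM^{m-1}$ does not depend on $\delta$. As $Z_0\ge\log(1/\delta)$, we obtain
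\[
\rho^n_t(x)\ge e^{-ct}\delta^{1-\theta},\qquad\theta=e^{-\kappa't}>0 .
\]
By Lemma~\ref{lem:leaves} and \eqref{eq:ergodic}, every weak limit of $\rho^n_t$ along the subsequence is at least $p_\ell\,e^{-ct}\delta^{1-\theta}$ almost everywhere on $B'$. For small $\delta$ this is incompatible with \eqref{eq:small}.
\end{proof}

\end{document}
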